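# A short proof of the degree threshold for spanning expansion hypertrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rao, Sanhueza-Matamala, Sun, Wang and Zhou found the asymptotically optimal minimum $d$-degree condition that forces every spanning $k$-expansion of a bounded-degree tree. We give a short proof of their theorem, for all $k>d\ge1$, whose only outside ingredient is Azuma's inequality. With one step changed, it also proves the conjecture of Pehova and Petrova that the perfect matching threshold forces every bounded-degree spanning loose tree.

## 1. Introduction

For a $k$-uniform hypergraph, or *$k$-graph*, $H$, let $\delta_d(H)$ be the minimum number of edges containing a set of $d$ vertices. A *loose tree* is a $k$-graph built from one vertex by repeatedly adding an edge with one old vertex and $k-1$ new ones. The *expansion* $G^{(k)}$ of a graph $G$ is obtained by adding $k-2$ new vertices to each edge; the vertices of $G$ are its *anchors*. Expansions of trees are loose trees. A *loose Hamilton cycle* is a spanning expansion of a cycle.

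Let $\delta^{\mathrm{LHC}}_{k,d}$ be the infimum of all $\delta$ such that, for all large $n$ divisible by $k-1$, every $n$-vertex $k$-graph with $\delta_d(H)\ge\delta\binom{n-d}{k-d}$ has a loose Hamilton cycle. Define $\delta^{\mathrm{PM}}_{k,d}$ in the same way for perfect matchings, with $n$ divisible by $k$.

**Theorem 1** (Rao, Sanhueza-Matamala, Sun, Wang and Zhou [14, Theorem 1.1]). *For all $k>d\ge1$, $\varepsilon>0$ and $\Delta\in\mathbb N$ there is $n_0$ such that every $k$-graph $H$ on $n\ge n_0$ vertices with*
$$\delta_d(H)\ge\Big(\max\big\{\tfrac12,\delta^{\mathrm{LHC}}_{k,d}\big\}+\varepsilon\Big)\binom{n-d}{k-d}$$
*contains $T^{(k)}$ for every tree $T$ with maximum degree at most $\Delta$ and $|V(T^{(k)})|=n$.*

**Theorem 2.** *For all $k>d\ge1$, $\varepsilon>0$ and $\Delta\in\mathbb N$ there is $n_0$ such that every $k$-graph $H$ on $n\ge n_0$ vertices with $\delta_d(H)\ge(\delta^{\mathrm{PM}}_{k,d}+\varepsilon)\binom{n-d}{k-d}$ contains every $n$-vertex loose tree with maximum vertex degree at most $\Delta$.*

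**Previous results.** For $k=2$, both statements are the theorem of Komlós, Sárközy and Szemerédi [9]. The constant in Theorem 1 is optimal [14]. To our knowledge, the proof in [14] is the only earlier one. Besides absorption, it uses the following tools (see [14, §4]):

- a blow-up tiling lemma of Lang and Sanhueza-Matamala, and an inheritance lemma of Lang;
- a lemma of Joos, Kim, Kühn and Osthus on balanced embeddings of trees into blow-ups of odd cycles;
- hypergraph supersaturation, the Kruskal–Katona theorem and a reservoir lemma.

Theorem 2 was conjectured by Pehova and Petrova [13, Conjecture 6.1], who noted that loose trees can contain perfect matchings. It was known for $d=k-1$ (Pavez-Signé, Sanhueza-Matamala and Stein [12]), for $(k,d)=(3,1)$ [13], and for $d=k-2$ with $k\ge4$ (Chen and Lo [4]). The value $\delta^{\mathrm{PM}}_{k,d}=\max\{\frac12,1-(1-\frac1k)^{k-d}\}$ has recently been determined (see the exposition [11]), but we do not use it.

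**What is new.** We prove Theorem 1, including the case $k=2$, without any of the tools listed above. The remaining cases of Theorem 2 also appear to be new. Two ideas make the proof short.

1. Take a random edge of a loose Hamilton cycle in a small random vertex set. Gluing such edges together gives a random copy of any small expansion tree that uses all vertices about equally often. Removing these copies one after another preserves the minimum degree, so we can continue until almost all vertices are covered (Section 3).
2. A tree can be cut into small pieces so that each cut node has at most one piece directly below it. The pieces can then be embedded anywhere and joined afterwards by paths of length two (Section 4).

**Credit.** Embedding by short random walks that preserve the degrees of the leftover goes back to Cuckler and Kahn [5]; see [6] for hypergraphs and Joos and Schrodt [7] for trees. Here the second idea lets every walk start in its stationary distribution, so no mixing estimate is needed. Degree thresholds are applied to small random sets in [8, 10, 14]. The switch in our last step comes from Böttcher et al. [2, 3], in the form used in [4, 13]; a variant appears in [14].

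## 2. Setup

Fix $k>d\ge1$, $\Delta\ge2$ and $0<\varepsilon<1/10$, and let $n\to\infty$. Put
$$\delta=\max\{\tfrac12,\delta^{\mathrm{LHC}}_{k,d}\},\quad r=k-d,\quad \gamma=\frac{\varepsilon}{2k},\quad K=(k\Delta)^2,\quad h=\lceil\log\log n\rceil,\quad q=K^{h+1}=n^{o(1)}.$$
After rescaling $\varepsilon$, we may assume that $H$ has vertex set $V$ and $\delta_d(H)\ge(\delta+5\varepsilon)\binom{n-d}{r}$. We must embed $L=T^{(k)}$. A *subtree* of $L$ is a loose tree contained in $L$.

**Azuma's inequality** [1]. *Let $X_0,\dots,X_m$ be a random process in which each increment $X_i-X_{i-1}$ has absolute value at most $\ell_i$ and nonnegative expectation given the past. Then $\mathbb P(X_m\le X_0-\lambda)\le\exp\big(-\lambda^2/(2\sum_i\ell_i^2)\big)$ for all $\lambda>0$.*

For a vertex $a$, let $N(a)$ be the family of $(k-1)$-sets that form an edge of $H$ with $a$. For a $d$-set $D\subseteq V$ and a set $U\subseteq V$, let $p_D(U)$ be the proportion of $r$-sets $Y\subseteq U$ with $D\cup Y\in E(H)$. Put
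$$p(U)=\min_D p_D(U),$$
where $D$ ranges over all $d$-subsets of $V$, not just those of $U$. Thus $p(V)\ge\delta+4\varepsilon$. We need two simple facts, for sets of large size.

**(P1)** *Deleting a vertex $v$ from $U$ changes $p_D(U)$ by at most $k/|U|$. If $v$ is uniformly random, the expected change is zero. Deleting at most $\gamma|U|$ vertices lowers $p(U)$ by at most $\varepsilon$.*

Indeed, only an $r/|U|$ proportion of the $r$-subsets of $U$ contain $v$. If $v$ is uniform, a uniform $r$-subset of $U\setminus\{v\}$ is a uniform $r$-subset of $U$. The last claim follows from the first, since $\gamma|U|\cdot 2k/|U|=\varepsilon$.

**(P2)** *If $p(W)\ge\frac12+\varepsilon$ and $a,b\notin W$, possibly with $a=b$, then at least $2\varepsilon\binom{|W|}{k-1}$ subsets of $W$ lie in $N(a)\cap N(b)$.*

To see this, fix a $(d-1)$-set $D'\subseteq W$. Taking $D=D'\cup\{a\}$ shows that $N(a)$ contains at least a $p(W)$ proportion of the $(k-1)$-subsets of $W$ that contain $D'$. Averaging over $D'$, it contains at least that proportion of all $(k-1)$-subsets of $W$. So does $N(b)$, and the claim follows.

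## 3. Packing small trees

Write $g(Q)=\sum_{v\in Q}g(v)$. Recall that conditioning on an event of probability at least $1-\eta$ changes the mean of a variable with values in $[-M,M]$ by at most $2M\eta$.

**Lemma 3** (an unbiased copy). *Let $|U|=\Omega(n)$ and $p(U)\ge\delta+2\varepsilon$. Let $F$ be a subtree of $L$ with at most $q$ vertices. There is a random copy of $F$ in $H[U]$ whose vertex set $Q$ satisfies $|\mathbb E\,g(Q)|\le2$ for every $g:U\to[-1,1]$ with $g(U)=0$.*

*Proof.* The construction will not depend on $g$.

*A random set.* Let $s=k(k-1)\lceil\log^2n\rceil$. Delete uniformly random vertices from $U$ until an $s$-set $S$ remains. By (P1), each $p_D$ is a martingale during this process, with $\sum\ell_i^2\le\sum_{j>s}k^2/j^2\le k^2/s$. Hence
$$\mathbb P\big(p(S)<\delta+\varepsilon\big)\le n^d e^{-\varepsilon^2s/(2k^2)}\le 1/n.$$
From now on, condition on $p(S)\ge\delta+\varepsilon$. Since $S$ was uniform before conditioning,
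$$\mathbb E\,g(S)=O(s/n),\qquad \mathbb P(a,b\in S)\le 2s^2/|U|^2\quad\text{for all }a\ne b. \tag{1}$$

*A random edge.* By the definition of $\delta$, the $k$-graph $H[S]$ has a loose Hamilton cycle. Fix one for each $S$. Pick a uniformly random edge of it and list its vertices as $\xi=(x_1,\dots,x_k)$, where $x_1,x_2$ are its two anchors in random order. Then:

**(a)** $x_1$ and $x_2$ have the same law, which we call $\pi$.

**(b)** Given $S$, every vertex of $S$ lies in $\{x_2,\dots,x_k\}$ with probability $(k-1)/s$.

For (b), note that the cycle has $s/(k-1)$ edges. A non-anchor lies in one of them. An anchor lies in two, and is listed second half of the time. By (b) and (1),
$$\mathbb E\,[g(x_2)+\dots+g(x_k)]=O(1/n). \tag{2}$$

*A random tree.* The subtree $F$ is itself the expansion of a tree. Build it edge by edge from one of its anchors. List each edge as $(y_1,\dots,y_k)$, where $y_1$ is the old vertex and $y_2$ is the other anchor.

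Define a random map $\phi:V(F)\to U$ as follows. Choose the image of the starting anchor with law $\pi$. For each edge in turn, choose $(\phi(y_1),\dots,\phi(y_k))$ with the law of $\xi$ conditioned on $x_1=\phi(y_1)$. By (a) and induction, the image of every anchor has law $\pi$, and the image of every edge has the law of $\xi$. So (2) gives
$$\Big|\mathbb E\sum_{y\in V(F)}g(\phi(y))\Big|\le1+O(q/n). \tag{3}$$

*Injectivity.* Suppose we reach an edge with $\phi(y_1)=a$. The vertex $a$ cannot be chosen again at this step. Any given earlier image $b\ne a$ is chosen again with probability at most $\mathbb P(a,b\in S)/\pi(a)$. There are at most $q$ earlier images, and $a$ has law $\pi$. By (1), this step repeats a vertex with probability at most
$$\sum_{a:\,\pi(a)>0}\pi(a)\cdot q\cdot\frac{2s^2}{|U|^2\,\pi(a)}\le\frac{2qs^2}{|U|}.$$
Thus $\phi$ is an embedding with probability at least $1-2q^2s^2/|U|$. Conditioning on this changes the mean in (3) by $O(q^3s^2/n)=o(1)$, and gives the required copy. ∎

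**Lemma 4** (packing). *Let $F_1,\dots,F_m$ be subtrees of $L$ with at most $q$ vertices each, where $m=o(n)$. Suppose that $p(U)\ge\delta+3\varepsilon$ and $|U|-\sum_i|V(F_i)|=\Omega(n)$. Then $H[U]$ contains disjoint copies of $F_1,\dots,F_m$ such that the uncovered set $U'\subseteq U$ satisfies $p(U')\ge\delta+2\varepsilon$.*

*Proof.* Put $U_0=U$. If $p(U_{i-1})\ge\delta+2\varepsilon$, obtain $U_i$ from $U_{i-1}$ by removing the random copy of $F_i$ given by Lemma 3. Otherwise put $U_i=U_{i-1}$. It suffices to show that $p(U_m)\ge\delta+2\varepsilon$ with positive probability, since then the second case never occurred.

Fix a $d$-set $D$, and consider a step that removes a set $Q$ from $W=U_{i-1}$. For each $r$-set $Y\subseteq W$ put
$$f(Y)=\mathbf 1[D\cup Y\in E(H)]-p_D(W).$$
Let $g(v)$ be the average of $f(Y)$ over the sets $Y$ containing $v$. The values of $f$ lie in $[-1,1]$ and sum to zero, so the same holds for $g$. Only $O(q^2n^{r-2})$ sets $Y$ meet $Q$ more than once, so
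$$\binom{|W|-|Q|}{r}\big(p_D(W)-p_D(W\setminus Q)\big)=\sum_{Y\cap Q\ne\emptyset}f(Y)=\binom{|W|-1}{r-1}g(Q)+O(q^2n^{r-2}).$$
By Lemma 3, the expected change of $p_D$ at this step, given the past, is therefore $O(1/n)$. By (P1), the change itself is $O(q/n)$.

So Azuma's inequality applies to $X_i=p_D(U_i)+Mi/n$ for a suitable constant $M$, with $\sum\ell_i^2=O(q^2/n)$. Since $Mm/n=o(1)$, it gives
$$\mathbb P\big(p_D(U_m)<\delta+2\varepsilon\big)\le e^{-\Omega(n/q^2)}=o(n^{-d}).$$
A union bound over $D$ finishes the proof. ∎

## 4. Cutting and reconnecting

**Lemma 5** (cutting). *Let $\mathcal B$ be a rooted graph tree with at most $n$ nodes, each having at most $K$ children. There is a set $\mathcal C$ of at most $Kn/h$ nodes such that every node of $\mathcal C$ has at most one child outside $\mathcal C$, and every component of $\mathcal B-\mathcal C$ has at most $K^h$ nodes.*

*Proof.* Choose a uniformly random residue $j$ modulo $h$. Independently, let each node with children choose a uniformly random *favourite* child. Working down from the root, put a node in $\mathcal C$ if its depth is $j$ modulo $h$, or if it is a non-favourite child of a node in $\mathcal C$.

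Only the favourite child of a node in $\mathcal C$ can lie outside $\mathcal C$. Each component of $\mathcal B-\mathcal C$ meets fewer than $h$ levels, so it has at most $K^h$ nodes. Finally, the root lies in $\mathcal C$ with probability $1/h$, and a node $x$ with parent $x'$ satisfies
$$\mathbb P(x\in\mathcal C)\le \frac1h+\Big(1-\frac1K\Big)\mathbb P(x'\in\mathcal C).$$
By induction, $\mathbb P(x\in\mathcal C)\le K/h$ for every $x$. So some outcome has $|\mathcal C|\le Kn/h$. ∎

We apply this lemma to $L$ taken two levels at a time. Root $L$ at any vertex. The *depth* of a vertex is the number of edges on the path from the root to it. The *top* of an edge is its unique vertex of least depth.

For each vertex $x$ of even depth that is the top of some edge, the *block with top $x$* consists of the two levels of edges below $x$. That is, it contains the edges with top $x$, and all edges whose top is another vertex of one of these. The following properties are immediate.

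- The blocks partition $E(L)$, and each is a subtree with at most $K$ vertices.
- All edges at a vertex of odd depth lie in one block.
- Call $B'$ a *child* of another block $B$ if the top of $B'$ lies in $B$. This makes the blocks into a rooted graph tree, the *block tree*, of maximum degree at most $K$.
- Non-adjacent blocks are disjoint. A block meets a child only in the child's top, which is at distance two from its own top.

To *embed* a set of blocks means to embed their union in $H$.

**Lemma 6** (reconnecting). *Let $\mathcal E,\mathcal R$ be disjoint sets of blocks such that each block of $\mathcal R$ has at most one child in $\mathcal E$. Suppose $\mathcal E$ is embedded, and $U$ is a set of unused vertices with $|U|=\Omega(n)$ and $p(U)\ge\delta+2\varepsilon$. If $\mathcal R$ spans at most $\gamma|U|$ vertices, then the embedding extends to $\mathcal E\cup\mathcal R$.*

*Proof.* We take all new vertices from $U$. By (P1), the set $W$ of still unused vertices of $U$ always has $p(W)\ge\frac12+\varepsilon$. So by (P2) we can always attach a new edge at a used vertex.

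We can also join any two used vertices $a,b$ by a two-edge loose path through $W$. For this it suffices to find $Y,Y'\subseteq W$ in $N(a)\cap N(b)$ with $|Y\cap Y'|=1$. By (P2), some vertex $v$ lies in $\Omega(n^{k-2})$ members of $N(a)\cap N(b)$ inside $W$. Let $Y$ be one of them. If $k=2$, take $Y'=Y$. Otherwise only $O(n^{k-3})$ of them meet $Y\setminus\{v\}$, and we take any other as $Y'$.

Now embed the blocks of $\mathcal R$, parents before children. When we reach a block $B$, at most two of its vertices have images: its top $x$, and the top $y$ of a child in $\mathcal E$. If $x$ has no image, give it one. If $y$ exists, embed the two-edge path from $x$ to $y$. Then attach the remaining edges of $B$ one at a time. ∎

## 5. Proof of Theorem 1

Put
$$\beta=\frac{\gamma}{8kK^3},\qquad c=(\varepsilon2^{-k})^K,\qquad\alpha=\frac{c\beta}4 .$$

**Step 1: cut.** Delete leaves of the block tree one at a time until at least $\alpha n$ vertices of $L$ have been lost. Call the remaining block tree $\mathcal B$. Its union is a subtree of $L$ that misses fewer than $2\alpha n$ edges.

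Apply Lemma 5 to $\mathcal B$ to get a set $\mathcal C$ of $o(n)$ blocks. Call the unions of the components of $\mathcal B-\mathcal C$ *pieces*. The pieces are disjoint subtrees of $L$ with at most $q$ vertices each. There are at most $|\mathcal C|+1=o(n)$ of them, and together they have $(1-\alpha-o(1))n$ vertices.

Choose some pieces with between $\gamma n/4$ and $\gamma n/2$ vertices in total, and let $\mathcal A$ be the set of their blocks.

**Step 2: embed $\mathcal A$ so that it can absorb.** We have $|\mathcal A|\ge\gamma n/(4K)$, and each block is within distance two of at most $2K^2$ blocks in the block tree. So we can greedily select $(k-1)t$ blocks of $\mathcal A$ at pairwise distance at least three, where $t=\lceil\beta n\rceil$. They are disjoint, and no two have the same parent.

Split the selected blocks into $t$ ordered *groups* of $k-1$ blocks. In each selected block, fix a vertex of odd depth as its *centre*. All edges of $L$ at a centre lie in its block.

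Suppose a group is embedded with its centres at $v_1,\dots,v_{k-1}$. Say that it *serves* a tuple $(z,u_1,\dots,u_{k-1})$ of distinct vertices of $H$ if

1. $\{v_1,\dots,v_{k-1}\}\in N(z)$, and
2. for each $i$, every edge at the $i$-th centre has image $\{v_i\}\cup Y$ with $Y\in N(u_i)$.

Embed the groups one after another, each uniformly at random among its embeddings into the unused vertices. We claim that, whatever the past, the next group serves a given tuple with probability at least $c$.

To build a serving embedding, first choose $(v_1,\dots,v_{k-1})$ from $N(z)$. Then choose the edges at the $i$-th centre from $N(v_i)\cap N(u_i)$, for each $i$. Then attach the remaining edges one at a time. Throughout, avoid the tuple and all vertices already used, which excludes at most $\gamma n$ vertices.

Each choice assigns images to $k-1$ new vertices. By (P1) and (P2), it can be made in at least $\varepsilon2^{-k}n^{k-1}$ ways, counting order. If the group has $(k-1)j$ vertices, there are $j\le K$ choices. So at least $cn^{(k-1)j}$ of its at most $n^{(k-1)j}$ embeddings serve the tuple, which proves the claim.

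Apply Azuma's inequality to the number of serving groups among the first $i$, minus $ci$. A given tuple is served by fewer than $ct/2$ groups with probability at most $e^{-c^2t/8}=o(n^{-k})$. We may therefore fix an outcome in which
$$\text{every tuple is served by at least }ct/2\ge2\alpha n\text{ groups.} \tag{4}$$
The set $U$ of unused vertices has $|U|\ge n/2$, and $p(U)\ge\delta+3\varepsilon$ by (P1). Lemma 6 extends the embedding from the selected blocks to all of $\mathcal A$.

**Step 3: pack and reconnect.** At most $\gamma n/2$ vertices have been used, so the new unused set $U$ still has $p(U)\ge\delta+3\varepsilon$. By Lemma 4, we can embed all the other pieces in $U$, leaving a set $U'$ with $|U'|\ge\alpha n$ and $p(U')\ge\delta+2\varepsilon$. Since $\mathcal C$ spans $o(n)$ vertices, Lemma 6 with $\mathcal R=\mathcal C$ extends the embedding to all of $\mathcal B$.

**Step 4: absorb.** Add the missing edges of $L$ one at a time, in order of depth. The next edge $e$ has exactly one embedded vertex, and this vertex is not a centre. Let $z$ be its image. As $|V(L)|=n$, there are distinct unused vertices $u_1,\dots,u_{k-1}$.

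Fewer than $2\alpha n$ edges were missing. So by (4), some group not yet used in this step serves $(z,u_1,\dots,u_{k-1})$. Move its $i$-th centre from $v_i$ to $u_i$, for each $i$. By condition 2 we still have an embedding, and $v_1,\dots,v_{k-1}$ are now free. By condition 1 we can map $e$ to $\{z,v_1,\dots,v_{k-1}\}$. The images of all other groups are unchanged.

When all missing edges have been added, $L$ is embedded in $H$. ∎

## 6. Proof of Theorem 2

Now let $\delta=\delta^{\mathrm{PM}}_{k,d}$, and let $L$ be any $n$-vertex loose tree with maximum degree at most $\Delta$. We still have $\delta\ge\frac12$, by the standard parity example: fix a set of odd size $n/2+O(1)$, and take as edges all $k$-sets that meet it in an even number of vertices.

Apart from the inequality $\delta\ge\frac12$, the proof above used the value of $\delta$ and the form of $L$ only to construct $\xi$ and $\phi$ in Lemma 3. In that lemma, $H[S]$ now has a perfect matching, because $k$ divides $s$. Let $\xi=(x_1,\dots,x_k)$ be a uniformly random edge of this matching, in uniformly random order. Given $S$, every $x_i$ is uniform on $S$. So (b) holds, and all the $x_i$ have the same law $\pi$.

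Build $F$ from any vertex, list each edge with its old vertex first, and define $\phi$ as before. The image of every vertex has law $\pi$, so the image of every edge has the law of $\xi$. The rest of the proof is unchanged. ∎
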